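# A short proof of the theorem on the centre of the modular super Yangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Hu, extending work of Brundan and Topley, determined the centre of the super Yangian $Y_{m|n}$ in characteristic $p$. We prove their theorem in full, directly from the RTT relations. The only result about Yangians that we assume is the PBW theorem over $\mathbb C$.

## 1. The theorem

Let $\Bbbk$ be a field of characteristic $p>0$, and let $N=m+n\ge1$. Give $m$ of the indices $1,\dots,N$ the parity $|i|=0$ and the others the parity $|i|=1$. Put $\epsilon_i=(-1)^{|i|}$. In [CH] the even indices come first, but the order will not matter.

Nazarov's super Yangian $Y=Y_{m|n}$ [N] is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$, of parity $|i|+|j|$. The relations are
$$(u-v)[t_{ij}(u),t_{kl}(v)]=\sigma_{ijk}\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr),\tag{1}$$
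where $\sigma_{ijk}=(-1)^{|i||j|+|i||k|+|j||k|}$ and brackets are supercommutators. We write $a^{(r)}$ for the coefficient of $u^{-r}$ in any series $a(u)$. Then (1) is equivalent to
$$[t_{ij}^{(r)},t_{kl}^{(s)}]=\sigma_{ijk}\sum_{h=0}^{\min(r,s)-1}\bigl(t_{kj}^{(h)}t_{il}^{(r+s-1-h)}-t_{kj}^{(r+s-1-h)}t_{il}^{(h)}\bigr).\tag{2}$$
The centre $Z$ consists of the elements that supercommute with all of $Y$.

Call the pair $(i,j)$ *even* if $|i|=|j|$. When $p=2$ the signs disappear and $Y$ is the ordinary Yangian $Y_N$. In that case all pairs and all elements count as even, as in [CH] (see also [CH2]).

The matrix $T(u)=(t_{ij}(u))$ has a unique Gauss decomposition $T=FDE$. Here $D=\operatorname{diag}(d_i(u))$, the matrix $E$ is upper unitriangular with entries $e_{ij}(u)$, and $F$ is lower unitriangular with entries $f_{ji}(u)$, for $i<j$. For a series with commuting coefficients put
$$\operatorname{Nm}a(u)=a(u)a(u-1)\cdots a(u-p+1).$$
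With $u_i=u+|i|-(\epsilon_1+\dots+\epsilon_{i-1})$, define
$$c(u)=\prod_{i=1}^N d_i(u_i)^{\epsilon_i},\qquad b_i(u)=\operatorname{Nm}\bigl(d_i(u)^{\epsilon_i}\bigr),\qquad bc(u)=\operatorname{Nm}c(u).$$
All factors commute, by Lemma 3 below. These are the series of [CH, §4]. In particular $c(u)$ is the quantum Berezinian, in the product form of [G1] that is used there.

Let $Z_{\rm HC}$ be the subalgebra generated by the $c^{(r)}$. Let $Z_p$ be the subalgebra generated by the $b_i^{(rp)}$ and the set
$$\mathcal P=\{(e_{ij}^{(r)})^p,\ (f_{ji}^{(r)})^p:\ i<j,\ (i,j)\text{ even},\ r\ge1\}.$$

**Theorem** ([CH, Theorem 4.8]). *The centre $Z$ is generated by $Z_{\rm HC}$ and $Z_p$. Moreover, with $r$ ranging over the positive integers:*

1. *$Z_{\rm HC}$ is the polynomial algebra freely generated by the $c^{(r)}$.*
2. *$Z_p$ is the polynomial algebra freely generated by $\mathcal P$ and the $b_i^{(rp)}$, $1\le i\le N$.*
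3. *$Z$ is the polynomial algebra freely generated by $\mathcal P$, the $c^{(r)}$ and the $b_i^{(rp)}$, $2\le i\le N$.*
4. *$Z_{\rm HC}\cap Z_p$ is the polynomial algebra freely generated by the $bc^{(rp)}$.*

### Previous proofs

Brundan and Topley proved the case $n=0$, also for shifted Yangians [BT, Theorem 5.11]. The proof of Chang and Hu, the only one I know for general $m,n$, builds on theirs. It has four main ingredients:

- the Drinfeld-type relations in characteristic $p$, including Serre relations [CH, §3];
- the evaluation of $(\operatorname{ad}e_{i,i+1}^{(r)})^p$ on every Drinfeld generator, by means of multiple-sum identities [BT, Lemmas 4.9 and 5.3];
- a calculation with symmetric polynomials, which finds the leading terms of $\operatorname{Nm}a(u)$ in the loop filtration [BT, §2.3];
- the centre of $U(\mathfrak{gl}_{m|n}[x])$, found by using a second filtration [CH, §2].

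The recent paper [CH2] applies these methods to a quotient in characteristic 2. Chang and Hou [CHo] treat the queer Yangian $Y(\mathfrak q_1)$ in its RTT presentation, but retain the last two steps.

### What is new

The proof below needs none of these four ingredients, apart from a few relations between two entries in one row of an RTT matrix. There are three changes.

**Root elements need no separate centrality check.** We check centrality only for diagonal elements, and only against the $t_{k,k+1}^{(1)}$. Conjugation by an elementary matrix then shows that $e_{ij}(u)^p$ is central. The individual powers are read off from the identity
$$e_{ij}(u)^p=\sum_{r\ge1}\frac{(e_{ij}^{(r)})^p}{(u^p-u)^r}\qquad((i,j)\text{ even}).$$
I have not found this identity in the literature. In [BT, Remark 2.2] the existence of some polynomial expression is obtained indirectly, and the terms up to $u^{-8}$ are listed for $p=2$. They agree with the identity.

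**One filtration replaces two.** We give $t_{ij}^{(r)}$ the degree $r-\frac1{p+1}$. The associated graded algebra is then free supercommutative, and all leading terms can be read off by inspection.

**Periodicity handles the remaining coefficients of $b_i(u)$.** Part 4 requires them to be polynomials in the $b_i^{(rp)}$. A direct proof of this is described as seemingly hard in [BT, Remark 2.10]. Equation (10) gives one, and shows that the dependence is linear.

### The one external input

A *supermonomial* is a monomial in which no odd generator is repeated.

**PBW theorem** ([G2, Theorem 1]; see [MNO] for $n=0$). *Over $\mathbb C$, the ordered supermonomials in the $t_{ij}^{(r)}$, for any fixed order, form a basis of the super Yangian.*

The same then holds over $\Bbbk$. For $p$ odd, consider the $\mathbb Z[\frac12]$-algebra defined by (2). The ordered supermonomials span it, by induction on the sum of the superscripts, using $y^2=\frac12[y,y]$ for odd $y$. They are independent because their images over $\mathbb C$ are. Now tensor with $\Bbbk$. For $p=2$, argue in the same way with $Y_{N|0}$ over $\mathbb Z$.

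## 2. RTT matrices

An *RTT matrix* over a superalgebra $A$ is a square matrix of series in $A[[u^{-1}]]$ that has constant term the identity, has entries of the parities above, and satisfies (1). A principal submatrix of an RTT matrix is again one.

We compute in $A[[u^{-1},v^{-1}]][u,v]$. In this ring, for any scalar $\kappa$, we may cancel a factor $u-v-\kappa$ or substitute $v=u-\kappa$. The first lemma is standard (see [MNO], [G2]). We prove it to fix the signs.

**Lemma 1.** *Let $T(u)$ be an RTT matrix over $A$, and write $T(u)^{-1}=(t'_{ij}(u))$.*

(a) *$T(-u)^{-1}$ is an RTT matrix.*

(b) *The transpose of $T(u)$ is an RTT matrix over $A^{\rm op}$. Both the transpose and the opposite algebra are taken without signs.*

(c) *$gT(u)g^{-1}$ is an RTT matrix for every invertible matrix $g$ over $\Bbbk$ supported on even pairs.*

(d) *$[t_{ij}(u),t'_{kl}(v)]=0$ if $j\ne k$ and $i\ne l$.*

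*Proof.* For a matrix $X$, define matrices indexed by pairs:
$$P_{ik,jl}=(-1)^{|i||k|}\delta_{il}\delta_{kj},\qquad (X_2)_{ik,jl}=\delta_{ij}X_{kl},\qquad X_1=PX_2P.$$
The matrix $P$ is symmetric and $P^2=1$. The maps $X\mapsto X_1$ and $X\mapsto X_2$ respect products and transposes. If the entries of $X$ and $W$ have the parities above, the $(ik,jl)$ entries of $X_1W_2-W_2X_1$, $PX_1W_2$ and $W_2X_1P$ are, respectively,
$$(-1)^{(|i|+|j|)|k|}[X_{ij},W_{kl}],\qquad(-1)^{|i||j|}X_{kj}W_{il},\qquad(-1)^{|i||j|}W_{kj}X_{il}.$$
So, with $R=u-v-P$, $T_1=T(u)_1$ and $T_2=T(v)_2$, relation (1) says
$$RT_1T_2=T_2T_1R.$$

For (a), rewrite this as $T_1^{-1}T_2^{-1}R=RT_2^{-1}T_1^{-1}$, conjugate by $P$, and replace $(u,v)$ by $(-v,-u)$. For (b), transpose it. For (c), conjugate it by $g_1g_2=g_2g_1$. This matrix commutes with $R$, while $g_1$ commutes with $T_2$ and $g_2$ with $T_1$.

For (d), rewrite the relation as $T_2^{-1}RT_1=T_1RT_2^{-1}$, that is,
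$$(u-v)(T_1T_2^{-1}-T_2^{-1}T_1)=\bigl(T(u)T(v)^{-1}\bigr)_1P-\bigl(T(v)^{-1}T(u)\bigr)_2P.$$
The $(ik,jl)$ entries of the two terms on the right contain the factors $\delta_{kj}$ and $\delta_{il}$, respectively. ∎

Say that a pair of series $(d,e)$ has *type* $\eta\in\{1,-1\}$ if
$$[d(u),e^{(1)}]=\eta\,d(u)e(u)=\eta\,e(u-\eta)d(u).\tag{3}$$

**Lemma 2.** *In an RTT matrix, fix $i\ne j$ and write $t_{ii}(u)=d(u)$ and $t_{ij}(u)=d(u)e(u)$. Then the coefficients of $d(u)$ commute, and $(d,e)$ has type $\epsilon_i$. If $(i,j)$ is even, then*
$$e(u)^p=\sum_{r\ge1}(e^{(r)})^p\,(u^p-u)^{-r}.\tag{4}$$

*Proof.* Put $\epsilon=\epsilon_i$. We first derive the familiar rank-one relations (cf. [BK, §5]). For an even pair $(i,l)$, relation (1) gives $(u-v-\epsilon)[t_{il}(u),t_{il}(v)]=0$. So the coefficients of $t_{il}(u)$ commute. This applies in particular to $d(u)$.

Introduce the series
$$q=\frac{e(v)-e(u)}{u-v}=\sum_{r,s\ge1}e^{(r+s-1)}u^{-r}v^{-s},$$
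which is symmetric in $u$ and $v$. By (1), $[d(u),d(v)e(v)]=\epsilon\,d(u)d(v)q$. Cancelling $d(v)$ gives
$$e(v)d(u)=d(u)\bigl(e(v)-\epsilon q\bigr).\tag{5}$$
The coefficient of $v^{-1}$ gives the first equality in (3). Setting $v=u-\epsilon$ gives the second.

Now let $(i,j)$ be even. By (5),
$$t_{ij}(u)t_{ij}(v)=d(u)d(v)\bigl(e(u)-\epsilon q\bigr)e(v).$$
The left side is symmetric in $u$ and $v$, so $[e(u),e(v)]=\epsilon q\,(e(v)-e(u))$. In coefficients,
$$[e^{(r)},e^{(s)}]=\epsilon\sum_{h=r}^{s-1}e^{(r+s-1-h)}e^{(h)}\qquad(s\ge r).$$
Hence the tails $y_r=\sum_{s\ge r}e^{(s)}u^{r-1-s}$ satisfy $[e^{(r)},y_r]=\epsilon y_r^2$.

We now use Jacobson's differentiation argument [J, Ch. V, §7]. Let $\lambda$ be a central indeterminate and put $z=\lambda y_r-e^{(r)}$. Then $[z,y_r^k]=-\epsilon k\,y_r^{k+1}$. Apply the identity $\sum_{k=0}^{p-1}\alpha^k\beta^{p-1-k}=(\alpha-\beta)^{p-1}$ to left and right multiplication by $z$. This gives
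$$\frac{d}{d\lambda}z^p=\sum_{k=0}^{p-1}z^ky_rz^{p-1-k}=(\operatorname{ad}z)^{p-1}y_r=(-\epsilon)^{p-1}(p-1)!\,y_r^p=-y_r^p.$$
This determines the coefficients of $\lambda,\dots,\lambda^{p-1}$ in $z^p$. The leading and constant coefficients are evident, so
$$z^p=(\lambda^p-\lambda)y_r^p-(e^{(r)})^p.$$
At $\lambda=u$ we have $z=y_{r+1}$. Therefore
$$y_r^p=\frac{(e^{(r)})^p+y_{r+1}^p}{u^p-u}.$$
Iterating from $y_1=e(u)$ proves (4). ∎

## 3. The generators are central

Return to the matrix $T=FDE$ over $Y$, and put
$$x_k=t_{k,k+1}^{(1)}=-t'^{\,(1)}_{k,k+1}=e_{k,k+1}^{(1)}\qquad(1\le k<N).$$

**Lemma 3.**

(a) *For $i<j$, the pair $(d_i,e_{ij})$ has type $\epsilon_i$. If $(i,j)$ is even, $e_{ij}$ satisfies (4).*

(b) *The $d_i^{(r)}$ generate a commutative algebra $Y^0$, and $d_i(u)$ commutes with $x_k$ if $i\ne k,k+1$.*

(c) *The pair $(d_{k+1},e_{k,k+1})$ has type $-\epsilon_{k+1}$.*

*Proof.* Use the subscripts $\le i$ and $\ge i$ for the principal submatrices on those indices. By triangularity,
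$$T_{\le i}=F_{\le i}D_{\le i}E_{\le i},\qquad\bigl((T^{-1})_{\ge i}\bigr)^{-1}=F_{\ge i}D_{\ge i}E_{\ge i}.\tag{6}$$
The second matrix is an RTT matrix, by Lemma 1(a) applied twice. Its first row is $(d_i,\ d_ie_{i,i+1},\dots,d_ie_{iN})$. So Lemma 2 proves (a), and shows that the coefficients of $d_i(u)$ commute.

By (6), $d_i$ can be expressed in the $t_{ab}$ with $a,b\le i$, and also in the $t'_{ab}$ with $a,b\ge i$. The rest of (b) therefore follows from Lemma 1(d).

For (c), write $d=d_{k+1}$, $e=e_{k,k+1}$ and $\epsilon=\epsilon_{k+1}$. The last column of $(T_{\le k+1})^{-1}$ ends with the entries $-ed^{-1}$ and $d^{-1}$. By Lemma 1(a),(b) and Lemma 2, the pair $(d(-u)^{-1},-e(-u))$ has type $\epsilon$ over $Y^{\rm op}$. Read in $Y$, with $u$ replaced by $-u$, this says
$$[x_k,d(u)^{-1}]=-\epsilon\,e(u)d(u)^{-1}=-\epsilon\,d(u)^{-1}e(u+\epsilon).$$
Multiply by $d(u)$ on the left and on the right. ∎

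By Lemma 1(b), the rule $t_{ij}(u)\mapsto t_{ji}(u)$ defines an anti-automorphism $\tau$ of $Y$. By uniqueness of the Gauss decomposition, $\tau$ fixes each $d_i$ and interchanges $e_{ij}$ and $f_{ji}$.

The next lemma shortens the centrality check. A similar reduction is used for $Y(\mathfrak q_1)$ in [CHo].

**Lemma 4.** *An element of $Y^0$ that commutes with every $x_k$ is central.*

*Proof.* The element is even and fixed by $\tau$. So its centralizer contains $x_k$, $\tau(x_k)=t_{k+1,k}^{(1)}$, and the coefficients of $t_{11}(u)=d_1(u)$. These generate $Y$, because
$$[t_{ij}^{(1)},t_{kl}(u)]=\pm\bigl(\delta_{kj}t_{il}(u)-\delta_{il}t_{kj}(u)\bigr).$$
Indeed, iterated brackets first give all $t_{ij}^{(1)}$ with $i\ne j$. For $i,j>1$ we then obtain $t_{1j}(u)$ and $t_{i1}(u)$ from $t_{11}(u)$, and finally $t_{ij}(u)$ from $[t_{i1}^{(1)},t_{1j}(u)]$. ∎

Write $M_{ij}$ for the matrix units and $I$ for the identity matrix.

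**Proposition 5.** *The coefficients of $b_i(u)$ and $c(u)$, and the elements of $\mathcal P$, are central.*

*Proof.* **The series $b_i$.** Let $(d,e)$ be one of the pairs in Lemma 3, of type $\eta$. Order the factors of the norm as
$$\operatorname{Nm}d(u)=d(u-(p-1)\eta)\cdots d(u-\eta)\,d(u).$$
By (3), for $h\ge0$,
$$e(u-h\eta)\,d(u-(h-1)\eta)\cdots d(u)=d(u-(h-1)\eta)\cdots d(u)\,e(u).\tag{7}$$
So all $p$ terms in the Leibniz expansion of $[\operatorname{Nm}d(u),e^{(1)}]$ equal $\eta\operatorname{Nm}d(u)\cdot e(u)$, and their sum is zero. By Lemmas 3 and 4, $\operatorname{Nm}d_i(u)$ is central. Hence so is $b_i(u)=(\operatorname{Nm}d_i(u))^{\epsilon_i}$.

**The series $c$.** Fix $k$, and put $x=x_k$ and $e=e_{k,k+1}$. The element $x$ commutes with every factor of $c(u)$ other than $G=d_k(u_k)^{\epsilon_k}$ and $H=d_{k+1}(u_{k+1})^{\epsilon_{k+1}}$. For a pair $(d,e)$ of type $\eta$, relation (3) says
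$$d(u)^{-1}x\,d(u)=x-\eta e(u),\qquad d(u)\,x\,d(u)^{-1}=x+\eta e(u-\eta).$$
By Lemma 3 we therefore have, for all parities,
$$G^{-1}xG=x-e(u_k+|k|),\qquad HxH^{-1}=x-e(u_{k+1}+1-|k+1|).$$
The two arguments of $e$ are equal, since $1-\epsilon_k=2|k|$. So $GH$ commutes with $x$, and Lemma 4 applies.

**The set $\mathcal P$.** Let $(i,j)$ be even with $i<j$. By Lemma 1(c),
$$\gamma:\ T\mapsto(I-M_{ji})\,T\,(I+M_{ji})$$
defines an automorphism of $Y$. We have $\gamma(T_{\le i})=F_{\le i}D_{\le i}E'$, where $E'$ is obtained from $E_{\le i}$ by adding $(e_{1j},\dots,e_{ij})^{\mathsf T}$ to its last column. The matrix $E'$ is upper triangular with diagonal $(1,\dots,1,1+e_{ij})$. Hence $\gamma(d_i)=d_i(1+e_{ij})$, and (7) gives
$$\gamma(\operatorname{Nm}d_i(u))=\operatorname{Nm}d_i(u)\cdot\bigl(1+e_{ij}(u)\bigr)^p=\operatorname{Nm}d_i(u)\cdot\bigl(1+e_{ij}(u)^p\bigr).\tag{8}$$

The series $\operatorname{Nm}d_i(u)$ is central and invertible, and $\gamma$ preserves the centre. So $e_{ij}(u)^p$ is central. Since $(u^p-u)^{-r}$ has leading term $u^{-rp}$, identity (4) shows by induction on $r$ that each $(e_{ij}^{(r)})^p$ is central. Applying $\tau$ gives the same for $(f_{ji}^{(r)})^p$. ∎

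The telescoping in (8) is modelled on the identity $\operatorname{Nm}t_{12}(u)=b_1(u)e_{12}(u)^p$ of [BT, §6] and [CH, §5.3]. There it is used after the centrality of $e_{12}(u)^p$ is known.

## 4. Proof of the theorem

Put $\theta=1/(p+1)$ and filter $Y$ by
$$\deg t_{ij}^{(r)}=r-\theta.$$
Thus $Y_{\le\alpha}$ is spanned by the words in the generators of total degree at most $\alpha$. All degrees lie in $\theta\mathbb Z_{\ge0}$, so induction on degree is valid. The *symbol* $\bar y$ of an element $y\ne0$ is its leading term in $\operatorname{gr}Y$. (The values $\theta=0$ and $\theta=1$ would give the canonical and loop filtrations. These two are combined as a bifiltration in [IR].)

In (2), the term $h=0$ has degree at most $r+s-1-\theta$, and the others have degree at most $r+s-1-2\theta$. Both numbers are less than $r+s-2\theta$. So reordering a word changes it only by a sign and by terms of lower degree. By PBW, the ordered supermonomials of degree at most $\alpha$ form a basis of $Y_{\le\alpha}$. Hence $\operatorname{gr}Y$ is the free supercommutative algebra on the elements
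$$\xi_r(M_{ij})=\epsilon_i\,\overline{t_{ij}^{(r)}}\qquad(r\ge1).$$
Extend each $\xi_r$ linearly to $\mathfrak{gl}_{m|n}$. As free generators of $\operatorname{gr}Y$ we use the $\xi_r(M)$ with $M$ in the basis
$$\mathcal B=\{I\}\cup\{M_{ij}:(i,j)\ne(1,1)\}.$$

The next lemma is the usual argument of bracketing with a generator of high degree (cf. [MNO], [BT, Lemma 3.2], [CH, Lemma 2.1]).

**Lemma 6.** *We have $\operatorname{gr}Z\subseteq\Bbbk\bigl[\,\xi_r(I),\ \xi_r(M)^p:\ r\ge1,\ M\in\mathcal B\setminus\{I\}\text{ even}\,\bigr]$.*

*Proof.* Let $L=M_{ij}$. By (2), the superderivation $[\epsilon_it_{ij}^{(s+1)},\,\cdot\,]$ raises degrees by at most $s$. Only the term $h=0$ contributes to the induced superderivation of $\operatorname{gr}Y$, which is
$$\xi_r(M)\mapsto\xi_{r+s}([L,M]).$$
It kills the symbol $\varphi$ of any central element. Choose $s$ so large that $\varphi$ involves only variables $\xi_r(M)$ with $r\le s$. With left partial derivatives, we get
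$$\sum_{r=1}^{s}\ \sum_{M\in\mathcal B}\xi_{r+s}([L,M])\,\frac{\partial\varphi}{\partial\xi_r(M)}=0.$$
No variable of index greater than $s$ occurs in these derivatives. Hence, for every $r$ and every $L$,
$$\sum_{M\in\mathcal B}[L,M]\otimes\frac{\partial\varphi}{\partial\xi_r(M)}=0\quad\text{in }\mathfrak{gl}_{m|n}\otimes\operatorname{gr}Y.$$
The centre of $\mathfrak{gl}_{m|n}$ is $\Bbbk I$, so $\partial\varphi/\partial\xi_r(M)=0$ for all $M\ne I$. Thus $\varphi$ contains no odd variable, and each even variable $\xi_r(M)$ with $M\ne I$ occurs only with exponents divisible by $p$. ∎

**Lemma 7.** *For $r\ge1$, the generators in the theorem have the following symbols:*
$$\begin{array}{c|ccccc}
y&c^{(r)}&(e_{ij}^{(r)})^p&(f_{ji}^{(r)})^p&b_i^{(rp)}&bc^{(rp)}\\ \hline
\bar y&\xi_r(I)&\pm\xi_r(M_{ij})^p&\pm\xi_r(M_{ji})^p&\xi_r(M_{ii})^p&\xi_r(I)^p
\end{array}$$

*Proof.* By $T=FDE$, each $t_{ij}^{(r)}$ equals the corresponding Gauss coefficient ($d_i^{(r)}$, $e_{ij}^{(r)}$ or $f_{ij}^{(r)}$) plus products of at least two Gauss coefficients with positive superscripts summing to $r$. By induction on $r$, these products have degree at most $r-2\theta$. So each Gauss coefficient has the same symbol as the corresponding $t_{ij}^{(r)}$. This gives the entries for $\mathcal P$.

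Discarding products in the same way, we see that the coefficient of $u^{-r}$ in $d_i(u)^{\epsilon_i}$ has symbol $\xi_r(M_{ii})$. A shift of $u$ only adds coefficients with smaller superscripts. Hence $c^{(r)}$ has symbol $\sum_i\xi_r(M_{ii})=\xi_r(I)$.

Finally, let $a(u)$ be $d_i(u)^{\epsilon_i}$ or $c(u)$. Its coefficients commute, so the coefficient of $u^{-rp}$ in $a(u)^p$ is $(a^{(r)})^p$. The shifts in $\operatorname{Nm}a(u)$ add to this only multiples of products $a^{(s_1)}\cdots a^{(s_p)}$ with $s_1+\dots+s_p\le rp-1$. Their degree is at most
$$rp-1<p(r-\theta)=\deg\,(a^{(r)})^p.\tag{9}$$
This gives the last two entries. Inequality (9) is the reason for our choice of $\theta$. ∎

We finish with the standard lifting argument. Suppose that commuting even elements $z_\nu$ of a subalgebra $A\subseteq Y$ have algebraically independent symbols. The symbol of a nonzero polynomial in the $z_\nu$ is then its part of highest weighted degree, evaluated at the $\bar z_\nu$. So the $z_\nu$ are algebraically independent, and $\operatorname{gr}\Bbbk[z_\nu]=\Bbbk[\bar z_\nu]$. If also $\operatorname{gr}A\subseteq\Bbbk[\bar z_\nu]$, then $A=\Bbbk[z_\nu]$ by induction on degree.

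**Parts 1–3.** Each of the three families is central by Proposition 5, and has algebraically independent symbols by Lemma 7. This proves parts 1 and 2. The symbols of the family in part 3 generate the algebra in Lemma 6, which proves part 3. In particular, $Z$ is generated by $Z_{\rm HC}$ and $Z_p$.

**Part 4.** By definition, $b_i(u-1)=b_i(u)$. Comparing the coefficients of $u^{-s-1}$ gives
$$s\,b_i^{(s)}=-\sum_{h=1}^{s-1}\binom{s}{h-1}b_i^{(h)}.\tag{10}$$
By induction, every $b_i^{(s)}$ with $s\ge1$ is a linear combination of the $b_i^{(rp)}$. Hence all coefficients of
$$bc(u)=\operatorname{Nm}c(u)=b_1(u)\cdots b_N(u)$$
lie in $Z_{\rm HC}\cap Z_p$.

Since $\xi_r(I)^p=\sum_i\xi_r(M_{ii})^p$, Lemma 7 and the lifting argument give
$$\operatorname{gr}Z_{\rm HC}=\Bbbk[\xi_r(I):r\ge1],\qquad\operatorname{gr}Z_p=\Bbbk[\xi_r(M)^p:r\ge1,\ M\in\mathcal B\text{ even}].$$
Therefore
$$\operatorname{gr}(Z_{\rm HC}\cap Z_p)\subseteq\operatorname{gr}Z_{\rm HC}\cap\operatorname{gr}Z_p=\Bbbk[\xi_r(I)^p:r\ge1].$$
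The $\xi_r(I)^p$ are the symbols of the $bc^{(rp)}$, so the lifting argument proves part 4. ∎
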